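\documentclass[preprint]{elsarticle}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}
\newcommand{\gcmd}{\operatorname{gcmd}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{The Least Frobenius Pseudoprime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how far a probable prime test based on a recurrence sequence of order $D$ can be trusted. Under the Extended Riemann Hypothesis, every such test with coefficients at most $\exp(e^D)$ is passed by a composite below $\exp(D^{1+o(1)})$. Unconditionally, almost all such tests are passed by no composite below $\exp(cD)$. Thus the order needed to test primality up to $N$ with a fixed recurrence is $(\log N)^{1+o(1)}$. The proof rests on a new way of finding Carmichael numbers with very few prime factors in very thin sets of primes.
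\end{abstract}
\maketitle

\section{Introduction}

A linear recurrence of order $D$ gives a congruence that primes satisfy. Checking it for $n$ by repeated squaring takes time $\tilde O(D\log^2 n)$. The Fermat, Lucas and Perrin \cite{as} tests are cases with $D=1,2,3$, and Grantham's Frobenius test \cite{frob} contains them all. Grantham \cite{perrin} observed that a recurrence with only finitely many pseudoprimes would give a deterministic primality test in time $\tilde O(\log^2 n)$. He then proved that no such recurrence exists.

That theorem concerns one recurrence at a time, and it does not say how the first pseudoprime depends on the recurrence. It therefore leaves the motivating question open. To test numbers up to $N$, one is free to use a recurrence of order $\log\log N$, or $(\log N)^{\epsilon}$. If its first pseudoprime lay beyond $N$, one would still have a test in nearly quadratic time.

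We show that this cannot happen, and we find the order that is really needed. A recurrence without pseudoprimes up to $N$, and without enormous coefficients, must have order at least $\log N/(\log\log N)^{O(1)}$. Order $O(\log N)$ is enough. So the exponentiation in a correct test of this kind takes essentially cubic time. The lower bound on the order uses the Extended Riemann Hypothesis for Dedekind zeta functions (ERH), in Lemma~\ref{cheb} and nowhere else. A proof of ERH has recently been announced by OpenAI; see \cite[Section 1.4]{shunia}. We keep it as a stated hypothesis.

The closest earlier result that we know of is for first-order recurrences. Alford, Granville and Pomerance \cite{witness} showed that more than $(\log N)^{1/(3\log\log\log N)}$ bases are needed to make the strong Fermat test correct up to $N$. For fixed number fields, Carmichael numbers with Chebotarev conditions on their prime factors were constructed in \cite{perrin} and \cite{bgy}. All three papers follow \cite{agp} in using a zero-sum theorem modulo an integer $L$. That theorem needs at least $\lambda(L)$ primes, and Carmichael's function $\lambda(L)$ eventually exceeds every power of $\log L$ \cite{eps}. Later work has counted Carmichael numbers \cite{gc}, placed them in short intervals \cite{larsen}, and prescribed their number of prime factors \cite{lw}. Our problem calls for something different. We must take the factors from a set of primes of density about $1/D!$, and we can afford only $D^{o(1)}$ of them.

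\section{Background}

We first recall the test of \cite{frob}. For two polynomials in $(\Z/n\Z)[x]$, their $\gcmd$ is the monic generator of the ideal they generate, if there is one. When $n$ is squarefree, it exists exactly when the gcds modulo the primes $p\mid n$ all have the same degree.

\begin{definitions}
Let $f\in\Z[x]$ be monic, of degree $d$ and discriminant $\Delta$. Let $n$ be an odd composite with $(n,f(0)\Delta)=1$. Working modulo $n$, define in turn
$$F_i=\gcmd\bigl(x^{n^i}-x,\ f/(F_1\cdots F_{i-1})\bigr),\qquad 1\le i\le d.$$
Then $n$ is a {\bf Frobenius pseudoprime} with respect to $f$ if

1) all the $F_i$ exist, and $f=F_1\cdots F_d$;

2) $F_i(x)$ divides $F_i(x^n)$ for every $i$; and

3) $\left(\frac{\Delta}{n}\right)=(-1)^S$, where $S=\sum_{2\mid i}\deg(F_i)/i$.

It is a {\bf strong Frobenius pseudoprime} if the following also holds for every $i$. Write $n^i-1=2^{\kappa}m$ with $m$ odd. Then $\gcmd(F_i,x^m-1)$ and $\gcmd(F_i,x^{2^{\nu}m}+1)$, for $0\le\nu<\kappa$, exist, have degrees divisible by $i$, and have product $F_i$.
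\end{definitions}

For squarefree $f$ with $f(0)\ne0$, let $\psi(f)$ be the least Frobenius pseudoprime with respect to $f$. Our main result bounds it uniformly. It also applies to several strong tests run together.

\begin{theorem}\label{main}
Assume ERH, and let $D$ be sufficiently large. Let $f_1,\dots,f_t$ be monic, squarefree polynomials in $\Z[x]$ with nonzero constant terms. Suppose that their degrees sum to at most $D$, and that their coefficients are at most $\exp(e^D)$ in absolute value. Then there is a Carmichael number
$$n\le\exp\bigl(D(\log D)^{410}\bigr)$$
which is a strong Frobenius pseudoprime with respect to every $f_i$, and which has no prime factor below $D^{3D}$.
\end{theorem}

For example, the analogue $x^D-x-1$ of Perrin's polynomial has a pseudoprime below $\exp(D(\log D)^{410})$. The exponent $410$ has not been optimized. The next theorem, which is unconditional, shows that the factor $D$ is right.

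\begin{theorem}\label{converse}
There is an absolute constant $c>0$ with the following property. Among the monic $f\in\Z[x]$ of degree $D$ with coefficients in $[1,e^D]$, the proportion that are squarefree and satisfy $\psi(f)>e^{cD}$ tends to $1$ as $D\to\infty$.
\end{theorem}

Together, the two theorems give $\psi(f)=\exp(D^{1+o(1)})$ for almost all of these $f$.

In Theorem~\ref{main} the polynomials are chosen before $n$. It does not cover tests, such as that of Baillie and PSW, which first search for a polynomial with $\left(\frac{\Delta}{n}\right)=-1$. That test is now known to have infinitely many pseudoprimes \cite{shunia}, but we prove no bound for tests of that type.

A Carmichael number prime to $f(0)\Delta$ is a Frobenius pseudoprime if $f$ splits into linear factors modulo each of its prime factors \cite[Proposition 6.1]{frob}. We will therefore deduce Theorem~\ref{main} from a statement about number fields. We write $d_K$ for the discriminant of $K$.

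\begin{theorem}\label{field}
Assume ERH, and let $T$ be sufficiently large. Let $K/\Q$ be a Galois extension with $[K:\Q]\le T$ and $\log|d_K|\le T$. Partition the primes in any way into at most $T$ classes. Then there are at least $T$ Carmichael numbers
$$n\le\exp\bigl(\log T\,(\log\log T)^{408}\bigr)$$
whose prime factors exceed $T$, split completely in $K$, and lie in a single class. Each has at most $(\log\log T)^{404}$ prime factors.
\end{theorem}

For comparison, the bound that ERH gives for the least {\it prime} splitting completely in $K$ is $O(\log^2|d_K|)$ \cite{lo}.

As in \cite{erdos} and \cite{agp}, the prime factors will have the form $ag+1$, where $g$ is fixed and $a$ divides $L$. Section 3 chooses $L$. Section 4 chooses $g$ so that short products of the numbers $ag+1$ seldom agree modulo $L$. This does not force any short product to be $1$, because we have no control over which $a$ give usable primes. Section 5 overcomes this by passing to a suitable part of $L$, modulo which short products do reach $1$.

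\section{Distribution of Primes}

From here through Section 6, $s$ is an integer larger than some absolute constant, and
$$k=2\lceil 20\log s\rceil,\qquad j=\lceil s/\log s\rceil .$$
As usual, $\omega(d)$ is the number of prime factors of $d$.

\begin{lemma}\label{modulus}
There is a product $L$ of $s$ distinct primes $q\in(s^6,2s^6]$ with the following properties.

1) For $q\mid L$, the number $(q-1)/2$ has no prime factor below $\exp(\sqrt{\log s})$.

2) If $a\ne a'$ are divisors of $L$, then fewer than $j$ primes $q\mid L$ satisfy $a\equiv a'\not\equiv0\bmod q$.
\end{lemma}
\begin{proof}
Let $\mathcal Q$ be the set of primes in $(s^6,2s^6]$ with the first property. The fundamental lemma of the sieve \cite[Chapter 2]{hr} and the Bombieri--Vinogradov theorem give $|\mathcal Q|\gg s^6/(\log s)^{3/2}$, so $|\mathcal Q|\ge s^5$. Choose distinct $q_1,\dots,q_s\in\mathcal Q$ at random, and let $L$ be their product.

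Fix subsets $I\ne I'$ of $\{1,\dots,s\}$, and a set $J$ of $j$ indices outside $I\cup I'$. Condition on the $q_i$ with $i\in I\cup I'$. The integer $\prod_Iq_i-\prod_{I'}q_i$ is nonzero and has absolute value less than $(2s^6)^s$, so at most $2s$ members of $\mathcal Q$ divide it. The probability that all the $q_i$ with $i\in J$ divide it is at most
$$\left(\frac{2s}{s^5-s}\right)^j\le s^{-3j}\le e^{-3s}.$$
There are at most $8^s<e^{3s}$ triples $(I,I',J)$, so some choice has the second property.
\end{proof}

We fix such an $L$.

\begin{lemma}\label{cheb}
Assume ERH. Let $K/\Q$ be Galois, with $[K:\Q]\le T$ and $\log|d_K|\le T$, where $T\le e^s$. For each $a\mid L$, there are at least $L^2/(10T\log L)$ integers $g\le L^2$ such that $ag+1$ is a prime which splits completely in $K$.
\end{lemma}
\begin{proof}
For a number field $E$, let $\rd(E)=|d_E|^{1/[E:\Q]}$. If $E/\Q$ is Galois, the effective Chebotarev theorem \cite{lo}, in the form of \cite[Th\'eor\`eme 4]{serre}, says under ERH that the number of primes up to $y$ splitting completely in $E$ is
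$$\frac{\operatorname{Li}(y)}{[E:\Q]}+O\bigl(y^{1/2}(\log\rd(E)+\log y)\bigr),$$
with an absolute implied constant. We also use the standard inequality
\begin{equation}\label{rd}
\rd(E_1E_2)\le\rd(E_1)\rd(E_2).
\end{equation}

Take $E=K(\zeta_a)$ and $y=aL^2\le L^3$. Then $[E:\Q]\le aT$ and $\log\rd(E)\le T+\log L$. The main term is at least $L^2/(3T\log L)$. Since $T=L^{o(1)}$, the error is at most $L^{3/2+o(1)}$. Every prime counted is $1\bmod a$ and splits completely in $K$.
\end{proof}

\section{Prachar's Theorem with Few Collisions}

Prachar's argument, as used in \cite[Theorem 3.1]{agp}, finds a multiplier $g$ for which many of the numbers $ag+1$ are prime. We need $g$ to have a second property.

\begin{definitions}
For a factorization $L=uvw$, the set $\D(u,v)=\{ud: d\mid v\}$ is called a {\bf face}. It is {\bf large} if $\omega(v)\ge s/2$. Let $c_g(u,v)$ be the probability that
$$\prod_{i=1}^k(a_ig+1)\equiv\prod_{i=1}^k(a_i'g+1)\bmod vw$$
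when $a_1,\dots,a_k,a_1',\dots,a_k'$ are chosen independently and uniformly from $\D(u,v)$. We call $g$ {\bf separating} if $c_g(u,v)\le k^{3s}/(vw)$ for every large face.
\end{definitions}

There are $3^s$ faces. Whether $g$ is separating depends only on $g\bmod L$.

\begin{lemma}\label{separate}
The proportion of $g\bmod L$ that are not separating is at most $(3/k)^s$.
\end{lemma}
\begin{proof}
By Markov's inequality, it is enough to show for each large face that the average of $c_g(u,v)$ over $g\bmod L$ is at most $k^{2s}/(vw)$.

Given the $a_i$ and $a_i'$, let $Z$ be the set of primes $q\mid vw$ for which $\prod(a_ix+1)$ and $\prod(a_i'x+1)$ are equal in $\F_q[x]$. For any other $q\mid vw$, the two polynomials agree at no more than $k$ points of $\F_q$. So the proportion of $g$ for which the congruence holds is at most $k^s(2s^6)^{|Z|}/(vw)$. We must show that the expected value of $(2s^6)^{|Z|}$ is at most $k^s$.

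Fix $a_1',\dots,a_k'$ and a set $Z_0$ of $t\ge20j$ primes dividing $vw$. Suppose that $Z=Z_0$. Comparing roots, we see for each $i$ and each $q\in Z_0$ that either $q\mid a_i$, or $a_i\equiv a_l'\not\equiv0\bmod q$ for some $l$. Hence each $a_i$ is of one of two kinds.

The first kind consists of the elements of the face that are divisible by all but fewer than $j$ primes of $Z_0$. A prime of $Z_0$ divides a random element with probability $1/2$ or $0$, and these events are independent. By Hoeffding's inequality, the proportion of the first kind is at most $\exp(-2(9/20)^2t)\le2^{-t/3}$.

The second kind consists of the $a$ for which there are $j$ primes $q\in Z_0$, each with an index $l(q)$ such that $a\equiv a'_{l(q)}\not\equiv0\bmod q$. By Lemma~\ref{modulus}, the primes and the indices determine $a$. The number of such $a$ is therefore at most
$$\binom sjk^j\le(ek\log s)^j=e^{o(s)}.$$
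The face has at least $2^{s/2}$ elements, so their proportion is at most $2^{-s/3}\le2^{-t/3}$.

The two kinds together have proportion at most $2^{-t/4}$. Since the $a_i$ are independent, the probability that $Z=Z_0$ is at most $2^{-kt/4}\le(2s^6)^{-t}$. Summing over $Z_0$, we find that the expected value of $(2s^6)^{|Z|}$ is at most
$$(2s^6)^{20j}+2^s=e^{O(s)}\le k^s.\qedhere$$
\end{proof}

\begin{theorem}\label{prachar}
Assume ERH. Let $K$ and the partition of the primes be as in Theorem~\ref{field}, and suppose that $3k^2\log T\le s$. Then there are at least $2^sT$ separating integers $g\in(L,L^2]$ with the following property. For some set $A$ of at least $e^{-s/k^2}2^s$ divisors of $L$, the numbers $ag+1$ with $a\in A$ are primes of a single class which split completely in $K$.
\end{theorem}
\begin{proof}
Let $A_g$ be the set of $a\mid L$ for which $ag+1$ is a prime splitting completely in $K$. Put $\delta=1/(20T\log L)$. Our assumption on $T$ gives $\delta/T\ge e^{-s/k^2}$.

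By Lemma~\ref{cheb}, $\sum_{g\le L^2}|A_g|\ge2\delta L^22^s$. So at least $\delta L^2$ values of $g$ have $|A_g|\ge\delta2^s$. At most $L+(3/k)^sL^2\le\delta L^2/2$ of them are at most $L$ or fail to be separating. This leaves at least $\delta L^2/2\ge2^sT$ values. For each of them, take the class that occurs most often among the primes $ag+1$ with $a\in A_g$.
\end{proof}

\section{Carmichael Numbers with Few Prime Factors}

The following theorem takes the place of the zero-sum theorem of \cite[Section 1]{agp}. It is unconditional.

\begin{theorem}\label{short}
Let $g>L$ be separating. Let $A$ be a set of at least $e^{-s/k^2}2^s$ divisors of $L$ such that $ag+1$ is prime for every $a\in A$. Then some product of at most $k^{403}$ of these primes is a Carmichael number.
\end{theorem}

Fix $g$ and $A$, and put
$$\theta=k^{-200},\qquad \eta=\theta^2/4,\qquad M=k^{402}.$$
For $d\mid L$, let $H_d$ be the group of squares in $(\Z/d\Z)^*$, and let $h(d)$ be its order. Then $H_d=\prod_{q\mid d}H_q$. The primes $ag+1$ exceed $L$, so they are units modulo $L$. For $B\subset A$, let $X(B)$ be the set of elements of $H_L$ that are products of $k$ distinct primes $ag+1$ with $a\in B$. If $B$ lies in $\D(u,v)$, then every element of $X(B)$ is $1\bmod u$.

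We first show that $X(B)$ is not too small.

\begin{lemma}\label{many}
Let $L=uvw$ with $\omega(v)\ge s/2$. If $B\subset A\cap\D(u,v)$ and $|B|\ge e^{-s/k}2^{\omega(v)}$, then $|X(B)|\ge k^{-4s}vw$.
\end{lemma}
\begin{proof}
For even $i$, let $R_i$ be the number of $i$-tuples from $B$ for which the product of the primes $ag+1$ lies in $H_L$. Then
$$R_i=2^{-s}\sum_{\chi}\Bigl(\sum_{a\in B}\chi(ag+1)\Bigr)^i,$$
where $\chi$ runs over the $2^s$ real characters modulo $L$. The principal character gives $R_k\ge2^{-s}|B|^k$. By H\"older's inequality,
$$R_{k-2}\le R_k^{1-2/k}\le2^{2s/k}|B|^{-2}R_k.$$
At most $k^2|B|R_{k-2}$ of the tuples counted by $R_k$ have a repeated entry. This is less than $R_k/2$, because $|B|\ge2^{s/3}$. So at least $2^{-s-1}|B|^k$ tuples have their product in $X(B)$.

The Cauchy--Schwarz inequality now gives
$$|X(B)|\,c_g(u,v)\ge\bigl(2^{-s-1}|B|^k2^{-k\omega(v)}\bigr)^2\ge4^{-s-1}e^{-2s}\ge k^{-s}.$$
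The lemma follows, since $g$ is separating.
\end{proof}

Next we find a face on which every small set of primes contains many that can be varied while the other primes of the face are held fixed.

\begin{definition}
Let $b\mid v$ and $v\mid L$. A set $X\subset H_L$ is {\bf wide at $b$}, relative to $v$, if for some $d\mid b$ with $\omega(d)\ge\omega(b)/6$, there is a subset of $X$ that lies in one residue class modulo $v/d$ and meets at least $\theta^{\omega(d)}h(d)$ residue classes modulo $d$.
\end{definition}

\begin{lemma}\label{wide}
There are a large face $\D(u,v)$ and disjoint subsets $B_1,\dots,B_M$ of $A\cap\D(u,v)$ with the following property. For every $b\mid v$ with $1\le\omega(b)\le s/10$, more than half of the sets $X(B_i)$ are wide at $b$, relative to $v$.
\end{lemma}
\begin{proof}
First split $A$ into parts $A_1,\dots,A_M$ so that, whenever a face contains at least $2^{s/3}$ elements of $A$, each part has at least the fraction $1/(2M)$ of them. By Chernoff's inequality, a random splitting fails with probability at most $3^sM\exp(-2^{s/3}/(8M))<1$.

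To a factorization $L=uvw$ we attach the following quantities. Let $r=\omega(uw)$, let $\alpha$ be the proportion of $\D(u,v)$ that lies in $A$, and let $B_i=A_i\cap\D(u,v)$. Let $\mu_i$ be the largest number of elements of $X(B_i)$ in one residue class modulo $v$. We will construct a sequence of factorizations that satisfy
\begin{equation}\label{density}
\alpha\exp\Bigl(\frac{\omega(w)-r/3}{k}\Bigr)\ge e^{-s/k^2}
\end{equation}
and
\begin{equation}\label{fibres}
(\mu_1\cdots\mu_M)^{1/M}\le\theta^{(\omega(w)-r/6)/2}\,h(w).
\end{equation}
Both hold at the start, when $v=L$.

Suppose that there is a $b\mid v$ with $1\le\omega(b)\le s/10$ at which at least half of the $X(B_i)$ are not wide. We will choose a factorization $b=b_0b_1$ and replace $(u,v,w)$ by $(ub_1,v/b,wb_0)$.

Let $\alpha(b_1)$ be the resulting value of $\alpha$. Its average over $b_1\mid b$ is $\alpha$. The average of $\exp(-(\omega(b_0)-\omega(b)/3)/k)$ is
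$$\Bigl(\frac{e^{1/(3k)}+e^{-2/(3k)}}2\Bigr)^{\omega(b)}<1.$$
So we can choose $b_1$ with $\alpha(b_1)\ge\alpha\exp(-(\omega(b_0)-\omega(b)/3)/k)$. This choice preserves \eqref{density}.

To check \eqref{fibres}, consider the elements of the new $X(B_i)$ in one class modulo $v/b$. They belong to the old $X(B_i)$. They are $1\bmod b_1$, so they lie in one class modulo $v/b_0$. Thus they meet at most $h(b_0)$ classes modulo $v$. If the old $X(B_i)$ was not wide at $b$, they meet at most $\theta^{\gamma}h(b_0)$ classes, where
$$\gamma=\max\bigl(0,\ \omega(b_0)-\omega(b)/6\bigr).$$
Each of these classes contains at most $\mu_i$ of them. The left side of \eqref{fibres} is therefore multiplied by at most $\theta^{\gamma/2}h(b_0)$, and \eqref{fibres} is preserved.

Each step increases $r$. We claim that $r$ never reaches $s/3$, so that the process stops at a face with the required property. Suppose otherwise, and consider the first factorization with $r\ge s/3$. It has $r<s/2$, so the face is large. Since $\omega(w)\le r$, inequality \eqref{density} gives $\alpha\ge e^{-s/(2k)}$. Each $B_i$ then has density at least $\alpha/(2M)\ge e^{-s/k}$ in the face, and Lemma~\ref{many} applies to it.

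On the other hand, since $\alpha\le1$, inequality \eqref{density} gives $\omega(w)\ge r/3-s/k$. Hence $\omega(w)-r/6\ge s/20$. By \eqref{fibres}, there is an $i$ with
$$|X(B_i)|\le\mu_ih(v)\le\theta^{s/40}h(vw)\le k^{-5s}vw.$$
This contradicts Lemma~\ref{many}.
\end{proof}

The last ingredient says that a dense subset of a product contains a tree with many choices at half of its levels. It is a large-alphabet form of Sauer's lemma \cite{sauer}, and the induction is modeled on order shattering \cite{ars}.

\begin{definition}
A nonempty set $Y\subset H_d$ {\bf branches} at the prime $q\mid d$ if the following holds for every $y\in Y$. The elements of $Y$ that agree with $y$ modulo all primes of $d$ below $q$ have at least $\eta h(q)$ distinct residues modulo $q$.
\end{definition}

\begin{lemma}\label{tree}
If $Y\subset H_d$ and $|Y|\ge\theta^{\omega(d)}h(d)$, then some nonempty subset of $Y$ branches at no fewer than $\omega(d)/2$ primes.
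\end{lemma}
\begin{proof}
For any $Y\subset H_d$, let $\mathcal I(Y)$ be the family of sets $I$ of primes such that some nonempty subset of $Y$ branches at every prime of $I$. We prove by induction on $\omega(d)$ that
\begin{equation}\label{pajor}
|Y|\le h(d)\sum_{I\in\mathcal I(Y)}\eta^{\omega(d)-|I|}.
\end{equation}
This is clear for $d=1$. Otherwise let $q$ be the least prime of $d$. For $z\in H_q$, let $Y_z\subset H_{d/q}$ be the slice of $Y$ above $z$. Let $\nu_I$ be the number of $z$ with $I\in\mathcal I(Y_z)$. By induction,
$$|Y|=\sum_z|Y_z|\le h(d/q)\sum_I\nu_I\,\eta^{\omega(d)-1-|I|}.$$

If $0<\nu_I<\eta h(q)$, then $I\in\mathcal I(Y)$, and the term for $I$ here is at most the term for $I$ in \eqref{pajor}. If $\nu_I\ge\eta h(q)$, then the union of the branching subsets of the $\nu_I$ slices shows that $I\cup\{q\}\in\mathcal I(Y)$. Since $\nu_I\le h(q)$, the term for $I$ here is at most the term for $I\cup\{q\}$ in \eqref{pajor}. No term of \eqref{pajor} is used twice, so \eqref{pajor} follows.

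If every $I\in\mathcal I(Y)$ had $|I|<\omega(d)/2$, then \eqref{pajor} would give $|Y|<(2\sqrt\eta)^{\omega(d)}h(d)=\theta^{\omega(d)}h(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
Take $u$, $v$ and $B_1,\dots,B_M$ from Lemma~\ref{wide}, and let $m=48/\eta=192k^{400}$. We first choose some subsets of $H_v$, in rounds. Afterwards we choose one element from each.

Put $v_1=v$. In round $i$, provided that $v_i>1$, choose $b\mid v_i$ with $\omega(b)=\min(\omega(v_i),\lfloor s/10\rfloor)$. Choose $m$ of the sets $B_l$, not used in earlier rounds, for which $X(B_l)$ is wide at $b$. By Lemma~\ref{tree}, the reduction modulo $v$ of each of these $X(B_l)$ has a subset which is constant modulo $v/b$ and branches at no fewer than $\omega(b)/12$ primes of $b$. Call these subsets $Y_{i,1},\dots,Y_{i,m}$. Let $d_i$ be the product of the primes of $b$ at which at least $m/24$ of them branch. Counting incidences gives
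$$\omega(d_i)\ge\omega(b)/24\ge\omega(v_i)/264.$$
Put $v_{i+1}=v_i/d_i$.

There are at most $1+264\log s\le8k$ rounds. They use at most $8km\le M/2$ of the sets $B_l$, so enough unused sets are always available. At the end, $v=\prod d_i$. The sets from rounds later than $i$ are constant modulo $d_i$.

We claim that every element of $H_{d_i}$ is, modulo $d_i$, a product $y_1\cdots y_m$ with $y_l\in Y_{i,l}$. We choose the residues of all the $y_l$ one prime $q\mid v$ at a time, in increasing order, always keeping to choices that extend to an element of $Y_{i,l}$. If $q\nmid d_i$, any choices will do. If $q\mid d_i$, then $t=m/24=2/\eta$ of the $y_l$ have sets of available residues $C_1,\dots,C_t\subset H_q$, each of size at least $\eta h(q)$. We choose the other residues arbitrarily, and it is enough to show that $C_1\cdots C_t=H_q$.

Let $S$ be the stabilizer of this product set. If $S=H_q$, we are done. Otherwise, by Lemma~\ref{modulus}, its index is at least $\exp(\sqrt{\log s})\ge2/\eta$. Kneser's theorem \cite{kneser} would then give
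$$|C_1\cdots C_t|\ge|C_1|+\dots+|C_t|-(t-1)|S|>t\eta h(q)/2=h(q),$$
which is impossible. This proves the claim.

Now go through the rounds in order. When we reach round $i$, the elements from earlier rounds have been chosen, and those from later rounds are already known modulo $d_i$. By the claim, we can choose the elements of round $i$ so that the product over all rounds is $1\bmod d_i$. In the end that product is $1\bmod v$.

Each chosen element is represented by a product of $k$ distinct primes $ag+1$, and the sets $B_l$ are disjoint. We obtain a squarefree composite $n\equiv1\bmod v$ with at most $kM=k^{403}$ prime factors. Each factor is $1\bmod gu$, so $n\equiv1\bmod gu$. Every prime $q\mid v$ divides some $d_i$, so our products take more than one value modulo $q$, and hence $q\nmid g$. It follows that $guv\mid n-1$. Every prime $p\mid n$ has $p-1\mid guv$, so $n$ is a Carmichael number by Korselt's criterion.
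\end{proof}

\section{Small Frobenius Pseudoprimes}

We can now prove the two existence theorems of Section 2.

\begin{proof}[Proof of Theorem~\ref{field}]
Let $s=\lceil\log T\,(\log\log T)^3\rceil$. Then $k\sim40\log\log T$, so $3k^2\log T\le s$ for large $T$. Apply Theorem~\ref{short} to each $g$ and $A$ supplied by Theorem~\ref{prachar}. We get a Carmichael number $n$ with at most $k^{403}\le(\log\log T)^{404}$ prime factors. They lie in a single class and split completely in $K$. They exceed $L>T$ and are at most $L^3+1$, so
$$\log n\le k^{403}\log(L^3+1)\le sk^{404}\le\log T\,(\log\log T)^{408}.$$

If $p$ is the least prime factor of $n$, then $g=(p-1)/a$ for some $a\mid L$. So each $n$ arises from at most $2^s$ values of $g$, and there are at least $T$ different $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T=D^{3D}$ and $N=\exp(D(\log D)^{410})$. Let $\Delta_i$ be the discriminant of $f_i$, and let $W=\prod_i|f_i(0)\Delta_i|$. The roots of the $f_i$ have absolute value at most $2\exp(e^D)$, so $\log W\le e^{2D}$ for large $D$.

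Let $K$ be the splitting field of $f_1\cdots f_t$. Then $[K:\Q]\le D!\le T$. An irreducible factor of degree $d$ and discriminant $\Delta$ has $d$ roots, each generating a field $E$ with $\rd(E)\le|\Delta|^{1/d}$. By \eqref{rd}, it follows that $\rd(K)\le W$. Hence $\log|d_K|\le D!\,e^{2D}\le T$.

We partition the primes as follows. Each prime dividing $W$ forms a class by itself. If $p\le N$ splits completely in $K$ and $p\nmid W$, then each $f_i$ has $\deg f_i$ distinct nonzero roots in $\F_p$. For each $i$, list in increasing order the $2$-adic valuations of the multiplicative orders of these roots. Two such primes belong to the same class when all their lists agree. The remaining primes form one more class. The valuations are less than $D^2$, so there are at most $2e^{2D}+D^{2D}+1\le T$ classes.

Theorem~\ref{field} gives a Carmichael number $n\le N$ whose prime factors exceed $T$. It has more than one prime factor, so none of them divides $W$, and they all have the same lists.

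Let $f$ be one of the $f_i$. For $p\mid n$, the roots of $f$ modulo $p$ are distinct elements of $\F_p^*$, and $p-1\mid n-1$. So $f$ divides $x^n-x$ modulo $n$. Thus $F_1=f$, and the other $F_i$ equal $1$. The discriminant of $f$ is a nonzero square modulo each $p\mid n$, so its Jacobi symbol is $1$. Hence $n$ is a Frobenius pseudoprime.

Finally, write $n-1=2^{\kappa}m$ with $m$ odd. A root of $f$ modulo $p$ is a root of $x^m-1$ exactly when its order is odd. It is a root of $x^{2^\nu m}+1$ exactly when its order has $2$-adic valuation $\nu+1$. The gcds of $f$ with these polynomials therefore have product $f$, and their degrees do not depend on $p\mid n$. So $n$ is a strong Frobenius pseudoprime.
\end{proof}

\section{Polynomials without Small Pseudoprimes}

It remains to prove Theorem~\ref{converse}. The pigeonhole argument on the numbers $n^ap^b$ below is that of Agrawal, Kayal and Saxena \cite{aks}.

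\begin{lemma}\label{random}
There is an absolute constant $c_1>0$ such that, for every odd composite $n$, the proportion of monic $f\in(\Z/n\Z)[x]$ of degree $D$ with respect to which $n$ is a Frobenius pseudoprime is at most $n^{c_1}e^{-D/16}$.
\end{lemma}
\begin{proof}
Suppose first that $p^2\mid n$ for some prime $p$. If $n$ passes the test, then $f$ is squarefree modulo $p$, so the $F_i$ are pairwise coprime modulo $p^2$. Hence $f$ divides $x^{n^{D!}}-x$ modulo $p^2$. That polynomial is squarefree modulo $p$, so by Hensel's lemma $f\bmod p$ determines $f\bmod p^2$. The proportion is then at most $p^{-D}$.

Now let $n$ be squarefree. Fix $p\mid n$, and put $m=\log n/\log p>1$. The maps $\alpha\mapsto\alpha^n$ and $\alpha\mapsto\alpha^p$ give an action of $\Z^2$ on the elements of $\overline{\F}_p^{\,*}$ of order prime to $n$. If $n$ passes the test, the $D$ distinct roots of $f$ modulo $p$ form a union of orbits. Let $N_\ell$ be the number of orbits of size $\ell$. Such an orbit is a union of Galois orbits of equal size, so it lies in $\F_{p^\ell}$. Thus $N_\ell\le p^\ell/\ell$.

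For $\ell\ge16m$ we can do better. The numbers $n^ap^b$ with $0\le a\le\sqrt{\ell/m}$ and $0\le b\le\sqrt{\ell m}$ are distinct, and they are at most $p^{2\sqrt{\ell m}}\le p^{\ell/2}$. There are more than $\ell$ of them, and at most $4\ell$. If the orbit of $\alpha$ has size $\ell$, two of these exponents give the same power of $\alpha$. So $\alpha$ is a root of one of at most $8\ell^2$ nonzero polynomials of degree at most $p^{\ell/2}$. Hence $N_\ell\le8\ell p^{\ell/2}$.

Let $y=e^{1/(16m)}$. The number of possible $f\bmod p$ is at most the coefficient of $z^D$ in $\prod_\ell(1+z^\ell)^{N_\ell}$. Taking $z=y/p$, we see that their proportion is at most
$$y^{-D}\exp\Bigl(\sum_{\ell<16m}\frac{y^\ell}{\ell}+\sum_{\ell\ge1}8\ell\Bigl(\frac{y}{\sqrt p}\Bigr)^\ell\Bigr)
\le\exp\Bigl(-\frac{D\log p}{16\log n}+O(\log\log n)\Bigr),$$
because $y/\sqrt p\le e^{1/16}/\sqrt3<1$. Multiply these bounds over $p\mid n$, and use $\omega(n)\ll\log n/\log\log n$.
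\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $c=1/(32(c_1+1))$, and choose $f$ at random. For $n\le e^{cD}$, each monic polynomial modulo $n$ occurs with probability at most $(1/n+1/\lfloor e^D\rfloor)^D\le2n^{-D}$, if $D$ is large. By Lemma~\ref{random}, the probability that $f$ has a Frobenius pseudoprime up to $e^{cD}$ is at most
$$2e^{(c_1+1)cD-D/16}=2e^{-D/32}.$$
The discriminant is a nonzero polynomial of degree less than $2D$ in the coefficients of $f$, so it vanishes with probability $O(De^{-D})$. Both probabilities tend to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as}
W.~W. Adams and D.~Shanks.
\newblock Strong primality tests that are not sufficient.
\newblock {\em Math. Comp.}, 39:255--300, 1982.

\bibitem{aks}
M.~Agrawal, N.~Kayal, and N.~Saxena.
\newblock {PRIMES} is in {P}.
\newblock {\em Ann. of Math.}, 160:781--793, 2004.

\bibitem{agp}
W.~R. Alford, A.~Granville, and C.~Pomerance.
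\newblock There are infinitely many {C}armichael numbers.
\newblock {\em Ann. of Math.}, 139:703--722, 1994.

\bibitem{witness}
W.~R. Alford, A.~Granville, and C.~Pomerance.
\newblock On the difficulty of finding reliable witnesses.
\newblock In {\em Algorithmic Number Theory}, volume 877 of {\em Lecture Notes in Comput. Sci.}, pages 1--16. Springer, Berlin, 1994.

\bibitem{ars}
R.~P. Anstee, L.~R\'onyai, and A.~Sali.
\newblock Shattering news.
\newblock {\em Graphs Combin.}, 18:59--73, 2002.

\bibitem{bgy}
W.~D. Banks, A.~M. G\"ulo\u{g}lu, and A.~M. Yeager.
\newblock Carmichael meets {C}hebotarev.
\newblock {\em Canad. Math. Bull.}, 56:695--708, 2013.

\bibitem{erdos}
P.~Erd\H{o}s.
\newblock On pseudoprimes and {C}armichael numbers.
\newblock {\em Publ. Math. Debrecen}, 4:201--206, 1956.

\bibitem{eps}
P.~Erd\H{o}s, C.~Pomerance, and E.~Schmutz.
\newblock Carmichael's lambda function.
\newblock {\em Acta Arith.}, 58:363--385, 1991.

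\bibitem{frob}
J.~Grantham.
\newblock Frobenius pseudoprimes.
\newblock {\em Math. Comp.}, 70:873--891, 2001.

\bibitem{perrin}
J.~Grantham.
\newblock There are infinitely many {P}errin pseudoprimes.
\newblock {\em J. Number Theory}, 130:1117--1128, 2010.
\newblock arXiv:1903.06825.

\bibitem{gc}
A.~Granville, with Claude.
\newblock The number of {C}armichael numbers up to $x$.
\newblock arXiv:2612.25606, 2026.

\bibitem{hr}
H.~Halberstam and H.-E. Richert.
\newblock {\em Sieve Methods}.
\newblock Academic Press, London, 1974.

\bibitem{kneser}
M.~Kneser.
\newblock Absch\"atzung der asymptotischen {D}ichte von {S}ummenmengen.
\newblock {\em Math. Z.}, 58:459--484, 1953.

\bibitem{lo}
J.~C. Lagarias and A.~M. Odlyzko.
\newblock Effective versions of the {C}hebotarev density theorem.
\newblock In A.~Fr\"ohlich, editor, {\em Algebraic Number Fields}, pages 409--464. Academic Press, London, 1977.

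\bibitem{larsen}
D.~Larsen.
\newblock Bertrand's postulate for {C}armichael numbers.
\newblock {\em Int. Math. Res. Not. IMRN}, pages 13072--13098, 2023.

\bibitem{lw}
D.~Larsen and T.~Wright.
\newblock Carmichael numbers with a specified number of prime factors.
\newblock Preprint, 2025.

\bibitem{sauer}
N.~Sauer.
\newblock On the density of families of sets.
\newblock {\em J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{serre}
J.-P. Serre.
\newblock Quelques applications du th\'eor\`eme de densit\'e de {C}hebotarev.
\newblock {\em Publ. Math. IH\'ES}, 54:123--201, 1981.

\bibitem{shunia}
J.~M. Shunia.
\newblock Infinitely many {W}illiams numbers.
\newblock arXiv:2612.38104, 2026.

\end{thebibliography}
\end{document}
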